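\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=3em}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tdim}{tdim}
\DeclareMathOperator{\dtr}{trdeg_{\partial}}
\newcommand{\ca}{\mathcal}
\newcommand{\fm}{\mathfrak m}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thmint}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Sparse expansions of closed $H$-fields]{Dimension and topology in sparse expansions of closed $H$-fields}
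\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pynn-Coates developed a dimension theory for transserial tame pairs. We show that it holds for a closed $H$-field with an arbitrary bounded differential subfield, and we determine exactly which subsets can replace the subfield. It persists when all sets of dimension zero and all bounded uniformly open sets are added to the structure. This proves Pynn-Coates's conjecture that the smaller field of a transserial tame pair is not definable from its convex hull. We also stratify definable sets into differential-algebraic manifolds and show that a definable set of dimension $d$ injects definably into $K^{d+1}$. The exponent $d+1$, which improves $2d+1$, is optimal for every~$d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an ordered field. The \emph{naive topological dimension} $\tdim S$ of a nonempty set $S\subseteq K^n$ is the largest $m$ such that some coordinate projection of $S$ to $K^m$ has nonempty interior, and $\tdim\emptyset=-\infty$. How well it behaves depends on which sets are admitted. Suppose that $K$ is a closed $H$-field with constant field $C$, for instance the differential field $\T$ of transseries \cite{ADH} or a maximal Hardy field \cite{ADHmax}. Aschenbrenner, van den Dries, and van der Hoeven showed that on sets definable in $K$, $\tdim$ agrees with the dimension $\dim$ given by differential transcendence degree \cite{ADHdim}. Pynn-Coates \cite{PC} obtained a corresponding theory for \emph{transserial tame pairs} $(K,L)$, in which $L$ is a proper differential subfield that is itself a closed $H$-field and is Dedekind complete in~$K$.

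These assumptions on $L$ are restrictive; for example, no subfield of $\T$ containing $\R$ satisfies them \cite[Section~3]{PCpairs}. We replace them by a condition that is both sufficient and necessary. Call a nonempty set $D\subseteq K$ \textbf{sparse} if $D$ is bounded and $P(D^m)$ is discrete for every $m$ and every differential polynomial $P\in K\{X_1,\dots,X_m\}$. Every bounded differential subfield is sparse (Lemma~\ref{lem:sparse}). Examples are $\R(x)$ and the field of logarithmic transseries in $\T$, and any exponentially bounded Hardy subfield of a maximal Hardy field.

For any nonempty $D\subseteq K$ and $S\subseteq K^n$, put
\[
\dim_D S\ =\ \max\{\dtr(F\gen{s}|F): s\in S^*\},\qquad F=K\gen{D^*},
\]
where $*$ denotes passage to a sufficiently saturated elementary extension, and put $\dim_D\emptyset=-\infty$. If $D\subseteq C$, then $\dim_D=\dim$. If $(K,D)$ is a transserial tame pair, then $\dim_D$ is the dimension $\dim_2$ of \cite{PC}. We call a set $R\subseteq K^n$, definable or not, \textbf{$D$-lean} if $\dim_D R\les0$, and \textbf{uniformly open} if $R+(-\varepsilon,\varepsilon)^n=R$ for some $\varepsilon\in K^>$.

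\begin{thmint}\label{thm:main}
Let $D\subseteq K$ be sparse, and let $\ca K$ be an expansion of $(K,D)$ by any collection of $D$-lean sets and bounded uniformly open sets. Then $\ca K$ is locally o-minimal, and for all $S\subseteq K^n$ and $f\colon S\to K^\ell$ definable in $\ca K$:
\begin{enumerate}
\item\label{main1} $\dim_D S<n$ $\Leftrightarrow$ $S$ has empty interior $\Leftrightarrow$ $S$ is nowhere dense $\Leftrightarrow$ $S$ is definably meagre;
\item\label{main2} $\dim_D f(S)\les\dim_D S$, and for $i=0,\dots,n$ the set $B_i=\{b:\dim_D f^{-1}(b)=i\}$ is definable, with $\dim_D f^{-1}(B_i)=i+\dim_D B_i$;
\item\label{main3} $\dim_D S\les0$ $\Leftrightarrow$ $S$ is discrete $\Leftrightarrow$ $S$ is coanalyzable relative to $C\cup D$;
\item\label{main4} $\dim_D(\overline S\setminus S)<\dim_D S$ if $S\ne\emptyset$.
\end{enumerate}
\end{thmint}

Theorems~1--4 of \cite{PC} are the case that $\ca K=(K,D)$ is a transserial tame pair. The structures allowed here are much richer. They can define all relations on $\Z$ and on $D$, all convex subrings of $K$, and the restriction of the exponential function to any bounded interval (Remark~\ref{rem:exp}). The hypothesis on $D$ cannot be weakened:

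\begin{thmint}\label{thm:converse}
For nonempty $D\subseteq K$, the following are equivalent:
\begin{enumerate}
\item $D$ is sparse;
\item the conclusions of Theorem~\ref{thm:main} hold for $\ca K=(K,D)$;
\item the expansion of $K$ by all $D$-lean sets is locally o-minimal.
\end{enumerate}
If $D$ is a proper differential subfield, then these hold if and only if $D$ is bounded, and also if and only if $(K,D)$ is locally o-minimal.
\end{thmint}

Pynn-Coates conjectured that in a transserial tame pair $(K,L)$, the field $L$ is not definable in $(K,\dot{\ca O})$, where $\dot{\ca O}$ is the convex hull of $L$; see \cite[after Corollary~4.2]{PC} and the introduction of \cite{PCpairs}. Theorem~\ref{thm:main} with $D=\{0\}$ gives a stronger statement.

\begin{thmint}\label{thm:conj}
If a proper differential subfield of $K$ is definable in the expansion of $K$ by all its convex subrings, then it is contained in~$C$.
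\end{thmint}

The remaining results are new already for transserial tame pairs. Let $D$ and $\ca K$ be as in Theorem~\ref{thm:main}. A \emph{$d$-manifold} in $K^n$ is a set given near each of its points by a nonsingular system of $n-d$ algebraic differential equations (Definition~\ref{defn:chart}). It is locally the graph of a continuous map on a box in~$K^d$.

\begin{thmint}\label{thm:strat}
Let $S\subseteq K^n$ and $f\colon S\to K^\ell$ be definable in $\ca K$, with $\dim_D S=d\ges0$. There are definable sets $S=S_d\supseteq\dots\supseteq S_0\supseteq S_{-1}=\emptyset$, closed in $S$, such that for $i=0,\dots,d$: $\dim_D S_i\les i$, the set $S_i\setminus S_{i-1}$ is an $i$-manifold, and the restriction of $f$ to it is continuous and has an $i$-manifold as its graph.
\end{thmint}

By \cite[Lemma~5.30]{PC}, a set of dimension $d$ definable in a transserial tame pair injects definably into $K^{2d+1}$. We find the best possible exponent.

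\begin{thmint}\label{thm:embed}
Let $S\subseteq K^n$ be definable in $\ca K$, with $\dim_D S=d\ges0$. Then there are definable injections
\[
K^d\longrightarrow S\longrightarrow K^{d+1},
\]
the first being a homeomorphism onto a relatively open subset of $S$. On the other hand, let
\[
G\ =\ \{(y,z)\in(K^\times)^2: z'/z=\sqrt2\,y'/y\}.
\]
For every $d\ges1$ we have $\dim_D G^d=d$, but no injection $G^d\to K^d$ is definable in~$\ca K$.
\end{thmint}

The method behind the last assertion also answers a question left open in \cite[Section~6]{PC}. In every transserial tame pair $(K,L)$, some definable set is coanalyzable relative to $L$ without being internal to $L$ (Proposition~\ref{prop:internal}).

We now describe our debts to earlier work. The theorems of \cite{PC} are an input to Theorem~\ref{thm:main}, and it matters that they allow arbitrary extra structure on the smaller field. We apply them to an elementary extension of $K$, valued by the convex hull of $K$; this device is used for closed $H$-fields without extra structure in \cite[Lemma~5.16]{PC}. What we add is that a lift of the residue field can absorb all the extra relations of $\ca K$, and that $\dim_D$ is recovered by moving the lift into general position.

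The word ``sparse'' and the idea of naming all relations on a sparse set come from work of Friedman and Miller on o-minimal structures over $\R$ \cite{FM}. Fujita decomposes definable sets into submanifolds in locally o-minimal structures that are definably complete \cite{Fu1}, or $*$-locally weakly o-minimal with a continuity property \cite{Fu2}. Neither applies here, because the discrete set $C$ accumulates at a definable gap. Our injection into $K^{d+1}$ refines the secant argument that \cite{PC} attributes to Freitag. Our non-internal set is modelled on the solution set of $yy''=(y')^2$ in $\T$, which is not internal to $\R$; see \cite[Section~5]{ADHdim} and \cite[Corollary~D]{ADHaut}. Definable closure in closed $H$-fields themselves is studied in \cite{ADHdcl}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:sparse} proves Theorems~\ref{thm:main}, \ref{thm:converse}, and~\ref{thm:conj}, and Section~\ref{sec:strat} proves Theorem~\ref{thm:strat}. Section~\ref{sec:inj} proves Theorem~\ref{thm:embed} and treats internality. The proofs also cover the differential-Hensel-Liouville closed pre-$H$-fields of \cite{PC}; only the coanalyzability clause of Theorem~\ref{thm:main} needs $K$ to be a closed $H$-field.

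\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Valued differential fields}
Our terminology is that of \cite{ADH,PC}. In particular, a closed $H$-field is an $\omega$-free newtonian Liouville closed $H$-field with small derivation. We write $f^\dagger=f'/f$, $f^{\gen0}=f$, and $f^{\gen{k+1}}=(f^{\gen k})^\dagger$. The prefix ``d-'' stands for ``differential(ly)'', and \emph{d-independent} means d-algebraically independent. A differential subfield $E$ of $N$ is \emph{d-closed in $N$} if it contains every element of $N$ that is d-algebraic over~$E$.

Let $N$ be an ordered differential field with a convex valuation ring $V$. We write $\fm$ for its maximal ideal, $v$ for the valuation, and $\Gamma_E=v(E^\times)$ for a subfield $E$. The relations $f\prece g$, $f\prec g$, $f\asymp g$, and $f\sim g$ mean $vf\ges vg$, $vf>vg$, $vf=vg$, and $f-g\prec g$. Recall that $(N,V)$ is a \emph{pre-$H$-field} if $f'>0$ whenever $f>V$, and $f'\prec g^\dagger$ whenever $f\prece1$ and $0\neq g\prec1$. It is \emph{d-henselian} if $\fm'\subseteq\fm$ (whence $V'\subseteq V$), the differential residue field is linearly surjective, and every $P\in V\{Z\}$ with constant term $P_0\prec1$ and linear part $P_1\asymp1$ has a zero in $\fm$. It is \emph{d-Hensel-Liouville closed} if it is d-henselian and real closed, and $(N^\times)^\dagger=N$.

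In a d-Hensel-Liouville closed pre-$H$-field, for $f\ne0$ and $m\ges1$,
\begin{equation}\label{eq:gap}
f^\dagger\prece1\iff f\asymp1,\qquad\qquad f\succ1\ \Longrightarrow\ 1\prec(f^\dagger)^m\prec f.
\end{equation}
The equivalence is the property of having gap~$0$ \cite[Section~2.2]{PC}. For the last inequality, put $g=|f|^{1/m}$ and use $g^\dagger/g=-(1/g)'\prec1$.

\subsection{Lifted fields}
A \emph{lift} for $(N,V)$ is a differential subfield $M\subseteq V$ with $V=M+\fm$. It determines a standard part map $\st\colon V\to M$. By a \textbf{lifted field} we mean a pair $(N,M)$, where $(N,V)$ is a d-Hensel-Liouville closed pre-$H$-field with $V\ne N$, and $M$ is a lift, equipped with arbitrary additional relations. These are the models of the theories $T^{\mathrm{dhl}}_{\mathrm{lift}}$ of \cite{PC}, and they include the transserial tame pairs. In this subsection $(N,M)$ is a lifted field.

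\begin{fact}\label{fact:lift}\mbox{}
\begin{enumerate}
\item\label{lift1} Every differential subfield of $V$ extends to a lift. Every lift is d-closed in $N$, and so contains the constants of $N$.
\item\label{lift2} An isomorphism over $M$ between ordered valued differential subfields of $N$ containing $M$ is elementary in $(N,M)$.
\item\label{lift3} If $M\subsetneq E\subseteq N$ and the differential subfield $E$ is d-Hensel-Liouville closed, for instance d-closed in $N$, then $(E,M)$ is an elementary substructure of $(N,M)$.
\end{enumerate}
\end{fact}

Item \ref{lift1} is \cite[Fact~2.2, Corollary~5.4]{PC}. The other two follow from \cite[Theorem~4.4]{PC}. By that theorem, every formula is equivalent modulo $T^{\mathrm{dhl}}_{\mathrm{lift}}$ to a boolean combination of formulas $\exists x\in M^m\,(\theta(x)\wedge\varphi(x,y))$, where $\theta$ refers only to the structure $M$ and $\varphi$ is quantifier-free in the language of ordered valued differential rings.

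A set is \emph{definably meagre} if it is covered by a definable increasing family of nowhere dense sets, indexed by a definable directed set. The next fact collects \cite[5.8, 5.9, 5.13, 5.14, 5.19, 5.22, 5.25, 5.28]{PC}.

\begin{fact}\label{fact:dim}
The structure $(N,M)$ is locally o-minimal. Its definable sets and maps satisfy \ref{main1}--\ref{main4} of Theorem~\ref{thm:main}, with $\tdim$ in place of $\dim_D$ and the coanalyzability clause omitted. A definable subset of $N^n$ with empty interior is covered by finitely many sets
\[
\{a\in N^n: P(u,a)=0\text{ for some }u\in M^m\text{ with }P(u,Y)\ne0\},\qquad P\in N\{X,Y\}.
\]
\end{fact}

The following is needed only in Section~\ref{sec:inj}.

\begin{fact}\label{fact:imm}
Let $E\supseteq M$ be a differential subfield of $N$.
\begin{enumerate}
\item\label{imm1} $E$ has an immediate d-henselian extension inside $N$.
\item\label{imm2} If $E$ is d-henselian, $a\in N\setminus E$, and $v(a-E)$ has no largest element, then $E\gen a$ is an immediate extension of $E$.
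\end{enumerate}
\end{fact}

For \ref{imm1}, take the d-henselization $E_1$ of $E$ \cite[Theorem~3.7]{PCdh}, which is a pre-$H$-field by \cite[Lemma~10.5.8]{ADH}. It embeds into $N$ over $E$, as follows. By \cite[Theorem~6.16]{PCgap}, the d-Hensel-Liouville closure of $E$ embeds over $E$ both into $N$ and into the d-Hensel-Liouville closure of $E_1$. The second embedding is onto by \cite[Theorem~4.12]{PCgap}, since both closures are d-algebraic over $E$ and have residue field $M$. For \ref{imm2}, $E$ is d-algebraically maximal by \cite[Theorem~3.6]{PCdh}. So $a$ is a pseudolimit of a pc-sequence of d-transcendental type over $E$, and such an element generates an immediate extension \cite[Section~6.9]{ADH}.

\subsection{Conventions}
From now on, $K$ is a closed $H$-field, or else the underlying ordered differential field of a d-Hensel-Liouville closed pre-$H$-field with nontrivial valuation. In both cases $K$ has proper convex valuation rings $\ca O_0$ and $\ca O_1$ such that $(K,\ca O_0)$ is a pre-$H$-field and $(K,\ca O_1)$ is d-henselian. For a closed $H$-field, these are the natural valuation ring and its flattening \cite[Lemma~14.1.2]{ADH}.

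Expand $K$ by all relations on it, and fix a $(2^{|K|})^+$-saturated elementary extension $N$. Every $S\subseteq K^n$ then has an extension $S^*\subseteq N^n$, and $S\mapsto S^*$ commutes with boolean operations and projections. In particular, $\tdim S=\tdim S^*$. Fix a nonempty $D\subseteq K$, let $F=K\gen{D^*}\subseteq N$, and define $\dim_D$ as in the introduction. By saturation, $\dim_D S<n$ if and only if $S$ is covered by finitely many sets
\begin{equation}\label{eq:small}
\{a\in K^n: P(u,a)=0\text{ for some }u\in D^m\text{ with }P(u,Y)\ne0\},\qquad P\in K\{X,Y\}.
\end{equation}
For $S\neq\emptyset$, $\dim_D S$ is the largest $m$ such that $\dim_D\pi(S)=m$ for some coordinate projection $\pi\colon K^n\to K^m$. So $\dim_D$ does not depend on $N$. Here and below, $X$ and $Y$ are tuples of differential indeterminates, $Z$ is a single one, and ``definable'' allows parameters.

\section{Dimension in sparse expansions}\label{sec:sparse}

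\subsection{A chain of valuations}
By saturation, choose differential subfields $K=K_0\subseteq K_1\subseteq\cdots$ of $N$, each of cardinality $|K|$ and closed under exponential integration, with elements $t_i\in K_i$ such that $t_i>K_{i-1}$ for $i\ges1$. Let $V_i$ be the convex hull of $K_i$ in $N$. Put $V=V_0$. Unless we say otherwise, $\fm$, $v$, $\prec$, and ``lift'' refer to $V$. The first lemma is a variant of the coarsening results in \cite[Section~3.2]{PCpairs}.

\begin{lem}\label{lem:coarse}
Each $(N,V_i)$ is a d-Hensel-Liouville closed pre-$H$-field with $V_i\ne N$.
\end{lem}
\begin{proof}
We have $t_{i+1}\notin V_i$, and $N$ is real closed and closed under exponential integration. As $\ca O_0$ and $\ca O_1$ are bounded in $K$, both $\ca O_0^*$ and $\ca O_1^*$ lie in $V_i$. Coarsening preserves d-henselianity \cite[Lemma~7.3.4]{ADH}, so $(N,V_i)$ is d-henselian. Let $f>V_i$ and $b\in K_i$, and take $h\in K_i^>$ with $h^\dagger=b$. Then $f/h>\ca O_0^*$, so $f^\dagger-b=(f/h)^\dagger>0$. Thus $f^\dagger>V_i$. Together with $V_i'\subseteq V_i$, this gives both pre-$H$-field axioms.
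\end{proof}

The next proof uses logarithmic decomposition, as in \cite[Lemma~16.6.10]{ADH}.

\begin{lem}\label{lem:levels}\mbox{}
\begin{enumerate}
\item\label{lev1} Let $a\in V_i\setminus V_{i-1}$ and $p=\prod_{k\les r}(a^{\gen k})^{j_k}$, with $j_k\in\Z$ not all zero. Then $p$ is a unit of $V_i$. If the first nonzero $j_k$ is positive, then $p\notin V_{i-1}$.
\item\label{lev2} If $a_i\in V_i\setminus V_{i-1}$ for $i=1,\dots,n$, then $a_1,\dots,a_n$ are d-independent over every differential subfield of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:gap} for $V_{i-1}$, we have $V_{i-1}<|a^{\gen{k+1}}|^m<|a^{\gen k}|$ for all $k$ and all $m\ges1$. This gives \ref{lev1}.

For \ref{lev2}, let $E\subseteq V_{i-1}$ be a differential subfield and $0\ne P\in E\{Z\}$. Since $(Z^{\gen k})'=Z^{\gen k}Z^{\gen{k+1}}$, we can write $P$ as a nonzero polynomial over $E$ in $Z^{\gen0},\dots,Z^{\gen r}$. Its nonzero coefficients are units of $V_{i-1}$. By \ref{lev1}, the term of $P(a_i)$ with lexicographically largest exponent dominates the others in the valuation of $V_{i-1}$, and $P(a_i)$ is a unit of $V_i$. So $a_i$ is d-transcendental over $E$ and $E\gen{a_i}\subseteq V_i$. Now use induction on $i$.
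\end{proof}

\begin{lem}\label{lem:sparse}
Every bounded differential subfield of $K$ is sparse. If $D$ is sparse, then $F\subseteq V$.
\end{lem}
\begin{proof}
Let $L$ be a bounded differential subfield and $P\in K\{X\}$. Then $P(L^m)$ lies in the $L$-span $W$ of the coefficients of $P$. The convex hull of $L$ gives a nontrivial valuation on $K$ that is trivial on $L$. Nonzero elements with distinct values are $L$-linearly independent, so only finitely many values occur on $W$. Hence the additive group $W$ is discrete.

Now let $D$ be sparse. As $D$ is bounded, the differential ring $K\{D^*\}$ lies in $V$. For $P\in K\{X\}$, the set $P(D^m)-P(D^m)$ is discrete and contains $0$. So there is $\varepsilon\in K^>$ such that distinct elements of $P(D^m)$ are at least $\varepsilon$ apart, and hence the nonzero elements of $P(D^m)$ are bounded away from $0$. Therefore every nonzero element of $K\{D^*\}$ is a unit of~$V$.
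\end{proof}

\subsection{Lifts in general position}
In this subsection, $D$ is sparse and $\ca K$ is as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:sparse} and Fact~\ref{fact:lift}, there are lifts $M\supseteq F$. We always equip such an $M$ with \emph{all} relations on it. Then $(N,M)$ is a lifted field in which every element of $M$ is $\emptyset$-definable. By Lemma~\ref{lem:levels}, the elements $1/t_1,1/t_2,\dots$ of $\fm$ are d-independent over~$M$.

\begin{lem}\label{lem:absorb}
Let $M\supseteq F$ be a lift. If $S$ is definable in $\ca K$, then $S^*$ is $\emptyset$-definable in $(N,M)$.
\end{lem}
\begin{proof}
As $K\subseteq M$, it suffices to treat the basic relations $R\subseteq K^n$ added to the ordered differential field $K$. If $R$ is $D$-lean, as $D$ itself is, then $R^*\subseteq M^n$, because $M$ is d-closed in $N$. If $R$ is bounded and uniformly open, then $R^*\subseteq V^n$ and $R^*+\fm^n=R^*$, so
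\[
R^*\ =\ \{a\in V^n:\st(a)\in R^*\cap M^n\}.\qedhere
\]
\end{proof}

A lift is much larger than $F$, so this lemma does not yet relate the topology to $\dim_D$. The next two lemmas do so.

\begin{lem}\label{lem:generic}
Let $M\supseteq F$ be a lift and let $R\subseteq N^n$ be $\emptyset$-definable in $(N,M)$. If some $a\in R$ is d-independent over $M$, then $R$ has nonempty interior.
\end{lem}
\begin{proof}
Some $t\in\{t_1,\dots,t_{n+1}\}$ is d-transcendental over $M\gen a$. Then $a$ is d-independent over the d-closure $E$ of $M\gen t$ in $N$, and $(E,M)$ is an elementary substructure of $(N,M)$. Suppose that $R$ has empty interior. Then so does $R\cap E^n$ in $E^n$, and Fact~\ref{fact:dim} covers it by finitely many sets defined by differential polynomials over $E$. The same formulas cover $R$. So $a$ is a zero of a nonzero differential polynomial over $E$, a contradiction.
\end{proof}

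\begin{lem}\label{lem:move}
If $a\in N^n$ is d-independent over $F$, then $a$ is d-independent over some lift containing $F$.
\end{lem}
\begin{proof}
Take a lift $M\supseteq F$ and a d-transcendence basis $B$ of $M$ over $F$. Choose a finite $B_0\subseteq B$ such that $a$ has the same d-transcendence degree over $F\gen{B_0}$ as over $M$. Then $B\setminus B_0$ is d-independent over $F\gen a$. Among the $1/t_i$, choose elements $\varepsilon_b$, for $b\in B_0$, that are d-independent over $M\gen a$. Then
\[
\tilde B\ =\ (B\setminus B_0)\cup\{b+\varepsilon_b:b\in B_0\}
\]
is d-independent over $F\gen a$.

The sets $B$ and $\tilde B$ have the same residues, which form a d-transcendence basis of $V/\fm$ over the image of $F$. So every nonzero element of $F\{\tilde B\}$ is a unit of $V$, and $F\gen{\tilde B}$ extends to a lift $\tilde M$. As $\tilde M$ maps isomorphically onto $V/\fm$, it is d-algebraic over $F\gen{\tilde B}$. Since $a$ is d-independent over $F\gen{\tilde B}$, it is d-independent over $\tilde M$.
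\end{proof}

\begin{prop}\label{prop:agree}
If $S\subseteq K^n$ is definable in $\ca K$, then $\dim_D S=\tdim S$.
\end{prop}
\begin{proof}
Passing to coordinate projections, it suffices to show that $\dim_D S=n$ if and only if $S$ has nonempty interior. If $a$ is an interior point of $S$, then $S^*$ contains $a+(1/t_1,\dots,1/t_n)$, which is d-independent over $F$. Conversely, let $a\in S^*$ be d-independent over $F$. By Lemma~\ref{lem:move}, $a$ is d-independent over some lift $M\supseteq F$. By Lemmas~\ref{lem:absorb} and~\ref{lem:generic}, $S^*$ has nonempty interior, and hence so does $S$.
\end{proof}

Following \cite[Definition~6.1]{PC}, a set $S$ defined in $\ca K$ over a tuple $a$ is \emph{coanalyzable relative to $C\cup D$} if $S(\ca K_1)=S(\ca K_2)$ for every elementary extension $\ca K_1\subseteq\ca K_2$ of models of $\operatorname{Th}(\ca K,a)$ in which $C\cup D$ does not grow.

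\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a lift $M\supseteq F$. By Proposition~\ref{prop:agree}, we may replace $\dim_D$ by $\tdim$ throughout; in particular, the sets $B_i$ are definable. Leave aside coanalyzability. For given definable sets, maps, and increasing families, each remaining assertion is then a first-order statement about these objects. This includes local o-minimality, which says that each point has one-sided punctured neighbourhoods contained in or disjoint from a given subset of $K$. By Lemma~\ref{lem:absorb} and Fact~\ref{fact:dim}, these statements hold for the extensions to $N$. Hence they hold in~$K$.

Now let $K$ be a closed $H$-field. Suppose that $\dim_D S\les0$, and let $\ca K_1\subseteq\ca K_2$ be as above. Each coordinate projection of $S$ to $K$ is covered by finitely many sets \eqref{eq:small}. The existence of coefficients for such a cover is a first-order statement, so there is a cover in $\ca K_1$, and it remains a cover in $\ca K_2$. Since $D$ does not grow, the coordinates of points of $S(\ca K_2)$ are d-algebraic over the field underlying $\ca K_1$. They lie in that field, because a closed $H$-field has no proper d-algebraic $H$-field extension with the same constants \cite[Theorem~16.0.3]{ADH}.

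Suppose instead that $\dim_D S>0$. Let $E$ be the d-closure of $M\gen{t_1}$ in $N$. By Fact~\ref{fact:lift} and Lemma~\ref{lem:absorb}, $E$ underlies an elementary substructure of $N$ in the language of $\ca K$, and it contains $K\cup C^*\cup D^*$. Some coordinate projection of $S$ to $K$ has an interior point $b$, so the same projection of $S^*$ contains $b+1/t_2\notin E$. Thus $S$ is not coanalyzable relative to $C\cup D$.
\end{proof}

\subsection{Necessity of sparseness, and definable subfields}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:main}, (i) implies (ii) and (iii). For any $D$, the sets $P(D^m)$ and $\{0\}\cup\{1/u:0\ne u\in D\}$ are $D$-lean and definable in $(K,D)$. If they are all discrete, then $D$ is sparse. Hence (ii) implies (i).

If $D$ is not sparse, then one of these sets, say $R$, accumulates at some $a\in K$. Let $v_0$ be the valuation of $\ca O_0$. Choose $R_0\subseteq R\setminus\{a\}$ with exactly one element $r$ for each value $v_0(r-a)$ that occurs. Then $R_0$ is $D$-lean, has empty interior, and accumulates at $a$. So (iii) fails.

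Finally, let $D$ be a proper differential subfield. If $D$ is bounded, then it is sparse by Lemma~\ref{lem:sparse}. If $D$ is unbounded, then it is not sparse, and it accumulates at $0$. But $D$ has empty interior: a subfield containing an interval contains a neighbourhood of $0$, hence all large elements, hence $K$. So $(K,D)$ is not locally o-minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Proper convex subrings are bounded and uniformly open, so Theorem~\ref{thm:main} applies with $D=\{0\}$. A proper definable differential subfield $L$ has empty interior, so some nonzero $P\in K\{Z\}$ vanishes on $L$. Write $P=\sum_j a_jP_j$, with the $a_j\in K$ linearly independent over $L$ and the $P_j\in L\{Z\}$ nonzero. Then each $P_j$ vanishes on $L$, which forces the derivation of $L$ to be trivial \cite[Lemma~4.2.1]{ADH}.
\end{proof}

\begin{rem}\label{rem:exp}
Let $K$ be $\T$ or a maximal Hardy field, and let $b\ges1$ in $K$. With respect to the natural valuation, the set $\{(x,y):x\prece b,\ y\sim\exp x\}$ is bounded and uniformly open. Its subset defined by $y'=x'y$ and $|x|\les b$ is the graph of $\exp$ on $[-b,b]$. So Theorem~\ref{thm:main} covers these restrictions, although it says nothing about the total exponential function.
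\end{rem}

\begin{rem}
Neither ``bounded'' nor ``uniformly'' can be dropped in Theorem~\ref{thm:main}. Let $R>\ca O_0$ be a union of cosets of $\ca O_0$ such that $R$ and its complement are both cofinal in $K$. Then $R$ is uniformly open, $1/R$ is bounded and open, and $1/R$ violates local o-minimality. We do not claim that item \ref{main1} of Theorem~\ref{thm:main} by itself forces $D$ to be sparse. It does fail for the dense pairs of closed $H$-fields studied in \cite{AD}.
\end{rem}

\section{Stratification}\label{sec:strat}

From here on, $D$ is sparse, $\ca K$ is as in Theorem~\ref{thm:main}, and definability of subsets of $K^n$ refers to $\ca K$ unless another structure is named.

\begin{defn}\label{defn:chart}
Let $d\les n$. A \textbf{$d$-chart} in $K^n$ is a set that, after a permutation of coordinates, has the form
\[
\Big\{(x,z)\in K^d\times K^{n-d}:\ P_j(x,z_j)=0\ne\frac{\partial P_j}{\partial Z^{(r_j)}}(x,z_j)\ \text{ for }j=1,\dots,n-d\Big\},
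\]
where $P_j\in K\{X_1,\dots,X_d,Z\}$ has order at most $r_j$ in $Z$. We call $x$ its \emph{free coordinates}. A \textbf{$d$-manifold} is a subset of $K^n$ that coincides with some $d$-chart near each of its points.
\end{defn}

Every $d$-chart $A$ has $\dim_D A\les d$, since on $A^*$ each $z_j$ is d-algebraic over $K\gen x$.

\begin{lem}\label{lem:implicit}
Each point of a $d$-chart $A$ lies in arbitrarily small open boxes $U\times W$, with $U$ in the free coordinates, such that $A\cap(U\times W)$ is the graph of a continuous map $U\to W$.
\end{lem}
\begin{proof}
It suffices to treat a single equation $P(x,z)=0$, of order at most $r$ in $z$. Let $(a,b)\in A$ and $x\in a+\fm^d$, and put $Q(Z)=P(x,b+Z)\in V\{Z\}$. Then $Q$ is congruent to $P(a,b+Z)$ modulo $\fm$, so $Q(0)\prec1$ and $(\partial Q/\partial Z^{(r)})(0)\asymp1$. By d-henselianity, $Q$ has a zero $y\in\fm$. Suppose that $y+h$ is another, with $0\neq h\in\fm$. Taylor expansion gives $\sum_{j\les r}c_jh^{(j)}=0$, with $c_j\in V$ and $c_r\asymp1$. But $h\prec h'\prec\dots\prec h^{(r)}\prec1$, by \eqref{eq:gap} and $\fm'\subseteq\fm$. So the last term dominates, a contradiction.

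Taking $\varepsilon$ and $\delta$ in $\fm$, we see that the following statements hold in $N$, and hence in $K$.
\begin{enumerate}[label=(\arabic*)]
\item There is $\varepsilon>0$ such that on the box $|x-a|,|z-b|<\varepsilon$, the function $\partial P/\partial Z^{(r)}$ has no zero, and $P(x,z)=0$ has at most one solution $z$ for each $x$.
\item Given $\eta\in K^>$, there is $\delta>0$ such that whenever $|x-a|<\delta$, the equation $P(x,z)=0$ has a solution with $|z-b|<\eta$.
\end{enumerate}
These give arbitrarily small boxes in which $A$ is the graph of a map. Applying (2) at each point of that graph shows that the map is continuous.
\end{proof}

\begin{lem}\label{lem:germs}
Let $S\subseteq K^n$ be definable with $\dim_D S\les d$, and let $(A_u)_{u\in D^m}$ be a definable family of $d$-charts in $K^n$. Then the \emph{exceptional set}
\[
\bigcup_{u\in D^m}\{s\in S\cap A_u: S\text{ and }A_u\text{ do not coincide near }s\}
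\]
is definable and has dimension less than $d$.
\end{lem}
\begin{proof}
Let $R_u$ be the symmetric difference of $S$ and $A_u$. The set indexed by $u$ is contained in $\overline{R_u}\setminus R_u$, so it has dimension less than $d$ by Theorem~\ref{thm:main}\ref{main4}. As $\dim_D D^m=0$, the same holds for the union, by Theorem~\ref{thm:main}\ref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
We begin with a construction. Let $w$ be a tuple in $N$ with a subtuple $a$ of length $e$, such that every other coordinate $w_j$ is d-algebraic over $F\gen a$. Take a minimal annihilator of $w_j$ over $F\gen a$; its separant does not vanish at $w_j$. After clearing denominators, it has the form $P_j(u,a,Z)$, where $u$ is a tuple from $D^*$ and $P_j$ has coefficients in $K$. The $P_j$ define a family $(A_u)_{u\in D^m}$ of $e$-charts whose union $A$ satisfies $w\in A^*$ and $\dim_D A\les e$.

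Let $s\in S^*$ have d-transcendence degree $e\les d$ over $F$. The construction gives a definable $A$ with $s\in A^*$ and $\dim_D A\les e$. By Theorem~\ref{thm:main}\ref{main2}, the graph of $f$ over $S\cap A$ has dimension at most $e$. Hence the coordinates of $f^*(s)$ are d-algebraic over $F\gen s$. We can therefore apply the construction to $w=(s,f^*(s))$ and a subtuple of $s$ of length $d$. By saturation, the graph of $f$ is covered by finitely many families $(A_u)$ of $d$-charts in $K^{n+\ell}$ whose free coordinates are among the first $n$. Dropping the conditions on the last $\ell$ coordinates turns $A_u$ into a $d$-chart $A_u^0\subseteq K^n$.

For each of these families, take the exceptional set for $S$ and $(A_u^0)$, and the projection to $K^n$ of the exceptional set for the graph of $f$ and $(A_u)$. Let $W$ be the union of these finitely many sets, and put $S_{d-1}=S\cap\overline W$. Then $\dim_D S_{d-1}<d$, by Lemma~\ref{lem:germs} and Theorem~\ref{thm:main}\ref{main4}.

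Let $s\in S\setminus S_{d-1}$, and choose a chart $A_u$ containing $(s,f(s))$. The graph of $f$ coincides with $A_u$ near $(s,f(s))$, and $S$ coincides with $A_u^0$ near $s$. By Lemma~\ref{lem:implicit}, $A_u$ is parametrized near $(s,f(s))$ by a continuous map $x\mapsto(g(x),h(x))\in K^n\times K^\ell$ of the free coordinates. By the same lemma for $A_u^0$, each $\tilde s\in S$ near $s$ equals $g(x)$, where $x$ is the tuple of free coordinates of $\tilde s$. So $f(\tilde s)=h(x)$, and $f$ is continuous at $s$. Thus $S\setminus S_{d-1}$ has the required properties. Continue by induction with $S_{d-1}$, putting $S_{i-1}=S_i$ whenever $\dim_D S_i<i$.
\end{proof}

\section{Definable injections and internality}\label{sec:inj}

\subsection{Constructing injections}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:embed}]
In Theorem~\ref{thm:strat}, the $d$-manifold $S\setminus S_{d-1}$ is nonempty and open in $S$. By Lemma~\ref{lem:implicit}, it has an open subset that is definably homeomorphic to a box in $K^d$, and hence to $K^d$.

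For the second injection, it suffices by induction to inject $S$ into $K^{n-1}$ when $n\ges d+2$. By Theorem~\ref{thm:main}\ref{main2}, the set
\[
\Omega\ =\ \big\{\big(\lambda_0(s_0-s),\dots,\lambda_d(s_d-s)\big):\ s,s_0,\dots,s_d\in S,\ \lambda_0,\dots,\lambda_d\in K\big\}\ \subseteq\ (K^n)^{d+1}
\]
has dimension at most $d+(d+1)^2<(d+1)n$. Choose $(w_0,\dots,w_d)\notin\Omega$ with all $w_j\ne0$. Then $S$ is the union of the definable sets
\[
R_j\ =\ \{s\in S:(s+Kw_j)\cap S=\{s\}\},\qquad j=0,\dots,d.
\]
A linear map $K^n\to K^{n-1}$ with kernel $Kw_j$ is injective on $R_j$. Make the $R_j$ disjoint, and compose these linear maps with semialgebraic bijections of $K^{n-1}$ onto $d+1$ disjoint boxes.
\end{proof}

\subsection{Values of definable elements}
In this subsection only, $(N,M)$ is an arbitrary lifted field, with valuation ring $V$. We write $\Q\Gamma_E$ for the divisible hull of $\Gamma_E$ in $\Gamma_N$.

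\begin{prop}\label{prop:dcl}
Let $E\supsetneq M$ be a differential subfield of $N$. If $z\in N^\times$ is definable over $E$ in $(N,M)$, then $vz\in\Q\Gamma_E$.
\end{prop}
\begin{proof}
Suppose not. By Zorn's lemma, take a maximal differential subfield $H\supseteq E$ of $N$ with $vz\notin\Q\Gamma_H$. Then $H$ is real closed, and it is d-henselian by Fact~\ref{fact:imm}\ref{imm1}. If $H$ were closed under exponential integration, then $(H,M)$ would be an elementary substructure of $(N,M)$ and would contain $z$. So there is $y\in N^\times$ with $y^\dagger\in H\setminus(H^\times)^\dagger$.

We claim that $vy\notin\Gamma_H$. Otherwise, since $M\subseteq H$, we have $y=h(1+\varepsilon)$ with $h\in H^\times$ and $\varepsilon\prec1$. Then $g=y^\dagger-h^\dagger=(1+\varepsilon)^\dagger$ lies in $H\cap\fm$. By d-henselianity, $Z'-g(1+Z)$ has a zero $\delta\prec1$ in $H$. So $y^\dagger=(h(1+\delta))^\dagger$, contrary to the choice of $y$.

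As $\Gamma_H$ is divisible, the nonzero terms of any sum $\sum_i h_iy^i$ with $h_i\in H$ have distinct values. The dominant term determines the value and the sign of the sum. Hence $y$ is transcendental over $H$, we have $\Gamma_{H(y)}=\Gamma_H\oplus\Z vy$, and $y\mapsto2y$ defines an automorphism over $H$ of the ordered valued differential field $H(y)$. By Fact~\ref{fact:lift}\ref{lift2}, $y$ and $2y$ have the same type over $H$.

By maximality of $H$, we have $vz\in\Gamma_H+\Q vy$. So $z^k\sim hy^l$ for some $h\in H^\times$ and nonzero integers $k,l$. Since $z$ is definable over $H$, also $z^k\sim h(2y)^l$. This gives $2^l\sim1$, which is false.
\end{proof}

The sequence $(b_k)$ in the next proof is borrowed from \cite[Section~16.1]{ADH}; see also \cite[Section~4]{PCgap}.

\begin{lem}\label{lem:onegen}
Let $E\supseteq M$ be d-closed in $N$, and let $c\in N$ be such that $\Gamma_{E\gen c}/\Gamma_E$ has infinite rational rank. If $y,z\in N^\times$ satisfy $z^\dagger=\sqrt2\,y^\dagger$ and $vy,vz\in\Q\Gamma_{E\gen c}$, then $vy\in\Gamma_E$.
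\end{lem}
\begin{proof}
Put $c_0=c$. Suppose that $c_k\in E\gen c$ is given and that $E\gen c$ has finite transcendence degree over $E\gen{c_k}$. The rank assumption then gives $\Gamma_{E\gen{c_k}}\ne\Gamma_E$. So $c_k\notin E$, and by Fact~\ref{fact:imm}\ref{imm2} there is $e_k\in E$ maximizing $v(c_k-e_k)$. Put
\[
b_k=c_k-e_k,\qquad c_{k+1}=b_k^\dagger.
\]
Then $E\gen{c_k}=E\gen{c_{k+1}}(b_k)$, so the construction continues. We have $vb_k\notin\Gamma_E$: otherwise $b_k\sim e$ for some $e\in E$, as $M\subseteq E$, and $e_k+e$ would be a better approximation to $c_k$. From $b_k'=b_k(e_{k+1}+b_{k+1})$ we get $E\gen c=E(b_0,b_1,\dots)$.

Take $h\in E^\times$ with $h^\dagger=e_{k+1}$. Since $b_k\not\asymp h$, \eqref{eq:gap} gives $b_{k+1}=(b_k/h)^\dagger\succ1$. For $k\ges1$, the choice of $e_{k+1}$ and \eqref{eq:gap} then give $b_{k+1}\prece b_k^\dagger\prec b_k$. Thus $b_1\succ b_2\succ\dots\succ1$. Consequently, a nontrivial $M$-linear combination of $b_1,b_2,\dots$ has a negative value outside $\Gamma_E$, and so does not lie in $E+V$. As $b_k^\dagger-b_{k+1}\in E$, we conclude that
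\begin{equation}\label{eq:indep}
b_0^\dagger,b_1^\dagger,\dots\ \text{ are $M$-linearly independent modulo }E+V.
\end{equation}

If $w\in N^\times$ and $vw\in\Gamma_E$, then $w^\dagger\in E+V$. So by \eqref{eq:indep}, the $vb_k$ are $\Z$-linearly independent modulo $\Gamma_E$, and therefore $\Gamma_{E\gen c}=\Gamma_E\oplus\bigoplus_k\Z vb_k$. Choose $m\ges1$ and integers $p_k,q_k$, almost all zero, such that
\[
m\,vy\equiv\sum_k p_k\,vb_k,\qquad m\,vz\equiv\sum_k q_k\,vb_k\pmod{\Gamma_E}.
\]
Then $my^\dagger\equiv\sum_k p_kb_k^\dagger$ and $mz^\dagger\equiv\sum_k q_kb_k^\dagger$ modulo $E+V$. By \eqref{eq:indep}, $q_k=\sqrt2\,p_k$ for all $k$, so all $p_k$ vanish. As $\Gamma_E$ is divisible, $vy\in\Gamma_E$.
\end{proof}

\subsection{Optimality and a non-internal set}
We return to the notation of Section~\ref{sec:sparse}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:embed}]
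The set $G^d$ projects onto $(K^\times)^d$, and the fibres are products of cosets of $C^\times$. So $\dim_D G^d=d$. Suppose that $f\colon G^d\to K^d$ is a definable injection, and fix a lift $M\supseteq F$. Choose $z_i\in N^\times$ with $z_i^\dagger=\sqrt2\,t_i^\dagger$, and put
\[
(c_1,\dots,c_d)\ =\ f^*(t_1,z_1,\dots,t_d,z_d).
\]
Let $E$ be the d-closure of $M\gen{c_1,\dots,c_{d-1}}$ in $N$. Its d-transcendence degree over $M$ is less than $d$. So by Lemma~\ref{lem:levels}\ref{lev2}, there is $i\in\{1,\dots,d\}$ such that $E$ is disjoint from $V_i\setminus V_{i-1}$. This set is stable under multiplication by units of $V$, so none of its elements has its value in $\Gamma_E$. Put $y=t_i$ and $z=z_i$. By Lemma~\ref{lem:levels}\ref{lev1},
\begin{equation}\label{eq:rank}
vy^{\gen0},vy^{\gen1},\dots\ \text{ are $\Z$-linearly independent modulo }\Gamma_E.
\end{equation}

The injection $f^*$ is $\emptyset$-definable in $(N,M)$ by Lemma~\ref{lem:absorb}. So $z$ and all the $y^{\gen k}$ are definable over $H=E\gen{c_d}$. We have $H\neq M$, since otherwise $\{y\}$ would be $\emptyset$-definable, contrary to Lemma~\ref{lem:generic}. By Proposition~\ref{prop:dcl}, $vz$ and all the $vy^{\gen k}$ lie in $\Q\Gamma_H$. Hence $\Gamma_H/\Gamma_E$ has infinite rational rank, by \eqref{eq:rank}. Lemma~\ref{lem:onegen} now gives $vy\in\Gamma_E$, which contradicts \eqref{eq:rank}.
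\end{proof}

For $d=0$, a set with two elements shows that the exponent $d+1$ is optimal.

Finally, a definable set $S\subseteq K$ is \emph{internal} to a definable subfield $L$ if $S\subseteq f(L^m)$ for some $m$ and some definable $f\colon L^m\to K$. The next result shows that ``coanalyzable relative to $L$'' cannot be replaced by ``internal to $L$'' in \cite[Theorem~3]{PC}.

\begin{prop}\label{prop:internal}
Let $(K,L)$ be a lifted field, for instance a transserial tame pair, and let $g\in K$ with $g>L$. In the structure $(K,L)$, the set $S=\{y\in K^\times:y^\dagger\in Cg\}$ is coanalyzable relative to $L$ but not internal to $L$.
\end{prop}
\begin{proof}
The elements of $S$ satisfy $(y^\dagger/g)'=0$. So $\dim_L S=0$, and $S$ is coanalyzable relative to $L$ by \cite[Theorem~6.11]{PC}.

Work in the lifted field $(N,L^*)$, with the valuation given by the convex hull of $L^*$, and let $E=KL^*$. If $u_1,\dots,u_k\in L^*$ are linearly independent over $L$, then their residues are linearly independent over the residue field of $K$, so $v(\sum_j a_ju_j)=\min_j va_j$ for all $a_j\in K$. Hence $\Gamma_E=\Gamma_K$, which is divisible.

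By saturation, take $c\in C^*\setminus K$, and note that $c\in L^*$. Take $y\in S^*$ with $y^\dagger=cg$. If $S$ were internal to $L$, then $y$ would be definable over $E$, and Proposition~\ref{prop:dcl} would give $h\in K^\times$ with $y\asymp h$. Then $cg-h^\dagger\prece1$, so $c-h^\dagger/g\prec1$. Thus $c=\st(h^\dagger/g)\in L$, contradicting $c\notin K$.
\end{proof}

\end{document}
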